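\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ve}{\mathbf}
\newcommand{\e}{\mathrm e}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\vexi}{\boldsymbol{\xi}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Td}{Td}

\title[The denumerant by Euclid's algorithm]{Top Coefficients of Sylvester's Denumerant\\ by Euclid's Algorithm}
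\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sylvester's denumerant $E(\al)(t)$ is the number of ways to write $t$ as a
non-negative integer combination of given positive integers
$\alpha_1,\dots,\alpha_{N+1}$. It is a quasi-polynomial of degree $N$. Baldoni,
Berline, De~Loera, Dutra, K\"oppe and Vergne proved that, for fixed $k$, its
$k+1$ leading coefficients can be computed in polynomial time as step polynomials.

We give a short proof of this theorem from first principles. Earlier proofs call
on Barvinok's cone decomposition theorem, and through it on Minkowski's theorem,
lattice reduction and valuations on polyhedra. Here the required decomposition
is derived from two elementary facts: a pointwise identity between products of
indicator functions, and a crude simultaneous approximation obtained by running
Euclid's algorithm on one coordinate after another.
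\end{abstract}

\maketitle

\section{Introduction}

Consider a list $\al=[\alpha_1,\dots,\alpha_{N+1}]$ of positive integers. For an
integer $t\geq0$, the \emph{denumerant} $E(\al)(t)$ counts the vectors
$(x_1,\dots,x_{N+1})\in\Z_{\geq0}^{N+1}$ with $\sum_i\alpha_ix_i=t$. By the work
of Cayley and Sylvester,
\[
E(\al)(t)=\sum_{m=0}^N E_m(t)\,t^m
\]
for uniquely determined periodic functions $E_m$ on $\Z$. Their periods can be
exponential in the binary size of $\al$, so a table of their values is in general
too long to write down. Formulas involving the fractional part
$\{s\}=s-\lfloor s\rfloor$ can be much shorter.

\begin{example}
For $\al=[2,3]$, the polynomials belonging to the six residue classes modulo $6$
are all contained in the formula
$E(\al)(t)=\tfrac16\,t+\bigl(1-\{\tfrac t2\}-\{-\tfrac t3\}\bigr)$.
\end{example}

Evaluating $E(\al)(t)$ is $\#P$-hard. It can be done in polynomial time when $N$
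is fixed \cite{Bar94}, or when the $\alpha_i$ are bounded \cite{XZ24}. The subject
of this paper is the main theorem of Baldoni, Berline, De~Loera, Dutra, K\"oppe
and Vergne, in which neither $N$ nor the $\alpha_i$ are restricted.

\begin{theorem}[{\cite[Theorem 1.2]{BBDDKV}}]\label{th:main}
Fix an integer $k\geq0$. From the list $\al$, written in binary, one can compute
in polynomial time step polynomials that represent the coefficients of
\[
\mathrm{Top}_kE(\al)(t)=\sum_{i=0}^{k}E_{N-i}(t)\,t^{N-i}.
\]
\end{theorem}

A \emph{step polynomial} is a polynomial with rational coefficients in finitely
many functions $t\mapsto\{\rho t\}$, $\rho\in\Q$, written out as a sum of
monomials. It has \emph{degree} at most $u$ if this polynomial has total degree
at most $u$, and \emph{period} $f$ if all the numbers $f\rho$ are integers.

The leading Ehrhart coefficients of a rational simplex were first computed in
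polynomial time by Barvinok \cite{Bar06}, one residue class at a time. Step
polynomial formulas for simple polytopes followed in \cite{BBDKV}. The proof of
Theorem~\ref{th:main} in \cite{BBDDKV} is more direct than these. It uses
residues, the M\"obius function of a poset of poles, and generating functions of
cones of dimension at most $k$. Xin and C.~Zhang \cite{XZ23} recast that proof in
terms of constant terms and simplified the computation. These two papers are the
closest to the present one.

All four papers leave the central step to Barvinok's theorem that a cone of fixed
dimension has a signed unimodular decomposition computable in polynomial time
\cite{Bar94}. That theorem rests on Minkowski's convex body theorem and on a
shortest vector computation, done by integer programming in \cite{Bar94} and by
lattice basis reduction in \cite{DK}. In the form used for the denumerant it also
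needs duality of cones, and the fact that generating functions extend to a
valuation vanishing on cones with lines \cite{BP}. Xin and Z.~Zhang \cite{XZ26}
recently gave an alternative to Barvinok's decomposition. It relies on Minkowski's
theorem, Lenstra's integer programming algorithm and Smith normal forms.

Our proof uses none of these tools. Its ingredients are the residue theorem,
inclusion--exclusion, geometric series and continued fractions. It differs from
the earlier proofs in three places.

\begin{enumerate}
\item \emph{Euclid's algorithm replaces the geometry of numbers.} To lower the
index $D$ of a cone of dimension $r$, one does not need a vector of length
$D^{-1/r}$, as given by Minkowski's theorem. Length $D^{-\delta}$ is enough, for
any $\delta>0$ depending only on $r$. A bounded number of ordinary continued
fraction expansions produces such a vector (Lemmas~\ref{lem:approx}
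and~\ref{lem:short}).

\item \emph{One pointwise identity replaces valuations and duality.}
Lemma~\ref{lem:exchange} holds at every point of $\R^r$. No cone is discarded,
and every series that we sum converges absolutely.

\item \emph{Formulas replace the auxiliary algorithms.} We do not compute a
M\"obius function, a normal form of a matrix, or a regular direction of
deformation.
\end{enumerate}

Several ideas are borrowed. From \cite{BBDDKV} we take the selection of poles by
their order, their grouping into groups of roots of unity, the passage to lattice
points, and the removal of singularities by a deformation. Inclusion--exclusion
over sets of at most $k$ indices is close to the patching formula of
\cite{BBDKV}. The recursion on the index and the estimate of its depth in
Lemma~\ref{lem:decomp} are Barvinok's \cite{Bar94}, in the dual form of \cite{BP},
and so is the use of the moment curve to obtain generic vectors. The signed
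indicator functions of Definition~\ref{def:chi} are those of Lawrence \cite{Law}
and Varchenko \cite{Var}. Lemma~\ref{lem:exchange} is an exact form of the usual
signed stellar subdivision; see \cite{BBKV,KV} for other forms, and
\cite[Lemma~3.5]{Lotz} for a related identity that is also proved by following
the representations of a vector. Finally, iterating one-dimensional approximation,
as in Lemma~\ref{lem:approx}, is folklore. We have not seen it used in place of
lattice reduction in a counting algorithm.

\section{The residue formula and the poles of high order}

We may assume $k\leq N$, as there are only $N+1$ coefficients. We may also assume
that $g=\gcd(\al)$ equals $1$. Indeed, for integer $t$ the step polynomial
$1-\{t/g\}-\{-t/g\}$ is $1$ if $g\mid t$ and $0$ otherwise. So a formula for
$\al/g$ becomes a formula for $\al$ when we substitute $t/g$ for $t$ and multiply
by this factor.

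We write $\one(P)$ for $1$ or $0$ according as the statement $P$ is true or false.
The coefficient of $x^n$ in a Laurent series is denoted by $[x^n]$, and
$\res_{x=0}=[x^{-1}]$.

\subsection{The contribution of a pole}

The number $E(\al)(t)$ is the residue at $z=0$ of the form
$z^{-t-1}\prod_i(1-z^{\alpha_i})^{-1}\,\mathrm dz$. This form is regular at
infinity, and its nonzero poles are the roots of unity $\zeta$ with
$\zeta^{\alpha_i}=1$ for some $i$. The residue theorem and the substitution
$z=\zeta\e^{-x}$ give the classical formula
\begin{equation}\label{eq:waves}
E(\al)(t)=\sum_\zeta W_\zeta(t),\qquad
W_\zeta(t)=\res_{x=0}
\frac{\zeta^{-t}\,\e^{tx}}{\prod_{i=1}^{N+1}(1-\zeta^{\alpha_i}\e^{-\alpha_ix})}.
\end{equation}
Put $J(\zeta)=\{\,i:\zeta^{\alpha_i}\neq1\,\}$. The denominator in
\eqref{eq:waves} vanishes to order $N+1-|J(\zeta)|$ at $x=0$. Hence $W_\zeta(t)$
is $\zeta^{-t}$ times a polynomial in $t$ of degree at most $N-|J(\zeta)|$. It
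follows that $E(\al)(t)$ and
\[
W(t)=\sum_{\zeta:\ |J(\zeta)|\leq k}W_\zeta(t)
\]
have the same coefficients in all degrees $\geq N-k$. Theorem~\ref{th:main} is
therefore a consequence of the following statement, which is the second and
stronger form of the main result in \cite{BBDDKV}.

\begin{theorem}\label{th:high}
For fixed $k$, all coefficients of the quasi-polynomial $W(t)$ can be computed in
polynomial time as step polynomials.
\end{theorem}

\subsection{Grouping the poles}

For $J\subseteq\{1,\dots,N+1\}$ with $|J|\leq k$, define
\[
f_J=\gcd(\alpha_i:i\notin J),\qquad
W_J(t)=\sum_{\zeta:\ \zeta^{f_J}=1}W_\zeta(t).
\]
Note that $\zeta^{f_J}=1$ if and only if $J(\zeta)\subseteq J$. By
inclusion--exclusion,
\[
\one\bigl(J(\zeta)=K\bigr)
=\sum_{J\subseteq K}(-1)^{|K\setminus J|}\,\one\bigl(J(\zeta)\subseteq J\bigr).
\]
Multiplying by $W_\zeta(t)$, and summing over $\zeta$ and over the sets $K$ with
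$|K|\leq k$, we get
\begin{equation}\label{eq:IE}
W(t)=\sum_{|K|\leq k}\ \sum_{J\subseteq K}(-1)^{|K\setminus J|}\,W_J(t).
\end{equation}
This sum has at most $2^k(N+2)^k$ terms, so it remains to compute a single $W_J$.

\section{A short formula for $W_J(t)$}

By \eqref{eq:IE}, Theorem~\ref{th:high} follows from the next proposition, whose
proof occupies this section.

\begin{proposition}\label{prop:WJ}
For fixed $k$ and $|J|\leq k$, one can compute in polynomial time step polynomials
$\phi_0,\dots,\phi_N$ with $W_J(t)=\sum_m\phi_m(t)\,t^m$. Each $\phi_m$ has period
$f_J$ and degree at most $N-m$.
\end{proposition}

Renumber the list so that $J=\{1,\dots,r\}$, where $r\leq k$. Put $f=f_J$ and
$\ve a=(\alpha_1,\dots,\alpha_r)$. Since $\gcd(f,\alpha_1,\dots,\alpha_r)=1$,
Euclid's algorithm gives a vector $\ve s\in\Z^r$ with
$\ip{\ve a}{\ve s}\equiv1\pmod f$.

\subsection{From roots of unity to lattice points}

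Because $f$ divides $\alpha_i$ for $i>r$, we have
\begin{equation}\label{eq:WJ}
W_J(t)=\res_{x=0}\frac{f\,\e^{tx}\,Q_t(x\ve a)}{\prod_{i>r}(1-\e^{-\alpha_ix})},
\qquad
Q_t(\vexi):=\frac1f\sum_{\zeta:\ \zeta^f=1}
\frac{\zeta^{-t}}{\prod_{j=1}^r(1-\zeta^{\alpha_j}\e^{-\xi_j})}.
\end{equation}
If $r=0$, then $f=1$ and $Q_t=1$, so formula \eqref{eq:short} below holds with a
single empty product. Until we reach that formula, let $r\geq1$.

When all $\xi_j$ are positive, we can expand each factor of $Q_t$ in a geometric
series. The average of $\zeta^n$ over the $f$-th roots of unity is
$\one(f\mid n)$, and so
\begin{equation}\label{eq:Q}
Q_t(\vexi)=\sum_{\ve y\in\Lambda_t}\one(\ve y\geq\ve0)\,\e^{-\ip{\vexi}{\ve y}},
\qquad
\Lambda_t:=\{\,\ve y\in\Z^r:\ip{\ve a}{\ve y}\equiv t\ (\mathrm{mod}\ f)\,\}.
\end{equation}

Let $L\subset\Q^r$ be the lattice generated by the unit vectors
$\ve e_1,\dots,\ve e_r$ and by $\ve a/f$. The last vector has order $f$ modulo
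$\Z^r$, so $\Z^r$ has index $f$ in $L$. A \emph{frame} is a list
$B=(\ve b_1,\dots,\ve b_r)$ of linearly independent vectors of $L$. Its
\emph{index} is the index of $\sum_j\Z\ve b_j$ in $L$, which equals
$f\,\lvert\det B\rvert$. The frames of index $1$ are the bases of $L$.

\begin{definition}\label{def:chi}
Call $\vexi\in\R^r$ \emph{generic} if its coordinates are positive and linearly
independent over $\Q$. Given a generic $\vexi$ and a frame $B$, write
$\vexi=\sum_j\eta_j\ve b_j$, and define
\[
\chi_B(\ve y)=\prod_{j=1}^r
\Bigl(\one\bigl(\ip{\ve b_j}{\ve y}\geq0\bigr)-\one(\eta_j<0)\Bigr),
\qquad\ve y\in\R^r.
\]
\end{definition}

A generic vector lies in no rational hyperplane through the origin, so
\emph{its coordinates $\eta_j$ in any frame are all nonzero}. For the standard
frame $(\ve e_1,\dots,\ve e_r)$, of index $f$, the function $\chi_B(\ve y)$ is the
weight $\one(\ve y\geq\ve0)$ that occurs in \eqref{eq:Q}. For a frame of index
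$1$, the corresponding sum is a product.

\begin{lemma}\label{lem:product}
Let $B$ be a basis of $L$, let $\vexi$ be generic, and put
$\theta_j=\{\ip{\ve b_j}{\ve s}\,t\}$. Then
\[
\sum_{\ve y\in\Lambda_t}\chi_B(\ve y)\,\e^{-\ip{\vexi}{\ve y}}
=\prod_{j=1}^r\frac{\e^{-\eta_j\theta_j}}{1-\e^{-\eta_j}},
\]
and the series converges absolutely.
\end{lemma}

\begin{proof}
A point $\ve y\in\R^r$ lies in $\Lambda_t$ exactly when
$\ip{\ve v}{\ve y-t\ve s}\in\Z$ for $\ve v=\ve e_1,\dots,\ve e_r,\ve a/f$. These
generators of $L$ may be replaced by the generators $\ve b_1,\dots,\ve b_r$. Thus,
as $\ve y$ runs over $\Lambda_t$, the numbers $u_j=\ip{\ve b_j}{\ve y}$ run
independently over the sets $\theta_j+\Z$. Since
$\ip{\vexi}{\ve y}=\sum_j\eta_ju_j$, the series factors. Its $j$-th factor is
\[
\sum_{n\geq0}\e^{-\eta_j(\theta_j+n)}\quad\text{if }\eta_j>0,
\qquad
-\sum_{n<0}\e^{-\eta_j(\theta_j+n)}\quad\text{if }\eta_j<0.
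\]
Each of these is a convergent geometric series with the stated sum.
\end{proof}

\subsection{An exchange identity}

We shall pass from the standard frame to bases of $L$ by exchanging one vector at
a time.

\begin{lemma}\label{lem:exchange}
Let $B$ be a frame, and let $\ve b_0=\sum_{j=1}^r\lambda_j\ve b_j\in L$ have at
least one positive coefficient. For $\lambda_j\neq0$, let $B_j$ be the frame
obtained from $B$ by putting $\ve b_0$ in place of $\ve b_j$. Then, for every
generic $\vexi$ and every $\ve y\in\R^r$,
\[
\chi_B(\ve y)=\sum_{1\leq j\leq r,\ \lambda_j\neq0}\sgn(\lambda_j)\,\chi_{B_j}(\ve y).
\]
\end{lemma}

\begin{proof}
Set $\lambda_0=-1$, $\eta_0=0$ and $B_0=B$. Then
$\sum_{j=0}^r\lambda_j\ve b_j=\ve0$, and hence
\begin{equation}\label{eq:line}
\vexi=\sum_{j=0}^r(\eta_j-\tau\lambda_j)\,\ve b_j\qquad\text{for all }\tau\in\R.
\end{equation}
Put $u_j=\ip{\ve b_j}{\ve y}$, so that $\sum_{j=0}^r\lambda_ju_j=0$, and consider
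the piecewise constant function
\[
G(\tau)=\prod_{j=0}^r\bigl(\one(u_j\geq0)-\one(\eta_j-\tau\lambda_j<0)\bigr).
\]

This function vanishes near $\pm\infty$. Indeed, $G(+\infty)\neq0$ would force
$u_j<0$ whenever $\lambda_j>0$, and $u_j\geq0$ whenever $\lambda_j<0$. As some
$\lambda_j$ is positive, this would give $\sum_j\lambda_ju_j<0$. Likewise
$G(-\infty)\neq0$ would force $u_j\geq0$ whenever $\lambda_j>0$, and $u_j<0$
whenever $\lambda_j<0$. As $\lambda_0<0$, this would give $\sum_j\lambda_ju_j>0$.

So the jumps of $G$ add up to zero. The $j$-th factor is constant if
$\lambda_j=0$. Otherwise it has one jump, of size $-\sgn(\lambda_j)$, at
$\tau=\eta_j/\lambda_j$. For this $\tau$, equation \eqref{eq:line} is the
expansion of $\vexi$ in the frame $B_j$, whose $r$ coefficients are nonzero. The
other factors are therefore constant near this point, and their product is
$\chi_{B_j}(\ve y)$. Thus the numbers $\sgn(\lambda_j)\chi_{B_j}(\ve y)$, for
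$0\leq j\leq r$ and $\lambda_j\neq0$, have sum zero. The one with $j=0$ is
$-\chi_B(\ve y)$.
\end{proof}

\subsection{Lowering the index with Euclid's algorithm}

The index of $B_j$ is $|\lambda_j|$ times that of $B$, so we want all the
$\lambda_j$ to be small. Let $\|\gamma\|$ denote the distance from $\gamma$ to the
nearest integer. Recall that $r$ is bounded by the fixed number $k$.

\begin{lemma}\label{lem:approx}
Given $\gamma_1,\dots,\gamma_r\in\Q$ and an integer $H\geq1$, one can find in
polynomial time an integer $q$ such that $1\leq q\leq H^{2^r-1}$ and
$\|q\gamma_j\|\leq1/H$ for all $j$.
\end{lemma}

\begin{proof}
Euclid's algorithm lists the continued fraction convergents $p_n/q_n$ of a
rational number $\gamma$ in polynomial time. The first has denominator $1$, the
last equals $\gamma$, and consecutive ones satisfy
$|q_n\gamma-p_n|\leq1/q_{n+1}$; see \cite[\S6.1]{Sch}. For $r=1$, take the last
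convergent of $\gamma_1$ with denominator at most $H$, and let $q$ be its
denominator.

For $r>1$, use induction with $H^2$ in place of $H$. This gives
$q'\leq H^{2^r-2}$ with $\|q'\gamma_j\|\leq H^{-2}$ for $j<r$. The case $r=1$,
applied to $q'\gamma_r$, gives $q''\leq H$ with $\|q''q'\gamma_r\|\leq1/H$. Take
$q=q''q'$. For $j<r$ we have $\|q\gamma_j\|\leq q''\|q'\gamma_j\|\leq1/H$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $\delta=1/\bigl((r+1)2^{r+1}\bigr)$. Given a frame $B$ of index $D>1$, one can
find in polynomial time a vector $\ve b_0=\sum_j\lambda_j\ve b_j\in L$ such that
some $\lambda_j$ is positive and $|\lambda_j|\leq D^{-\delta}$ for all $j$.
\end{lemma}

\begin{proof}
Compute $H=\lfloor D^{2\delta}\rfloor$ by binary search. Let
$\ve v=\sum_j\gamma_j\ve b_j$ be one of the $r+1$ generators
$\ve e_1,\dots,\ve e_r,\ve a/f$ of $L$. Take $q$ from Lemma~\ref{lem:approx}, let
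$n_j$ be an integer nearest to $q\gamma_j$, and put $\lambda_j=q\gamma_j-n_j$.
The vector $\sum_j\lambda_j\ve b_j=q\ve v-\sum_jn_j\ve b_j$ lies in $L$, and
\[
|\lambda_j|\leq\frac1{\max(2,H)}\leq\frac1{\sqrt{H+1}}\leq D^{-\delta}.
\]
Suppose that this vector is zero for all $r+1$ choices of $\ve v$. Then the
abelian group $L/\sum_j\Z\ve b_j$ is generated by $r+1$ elements of order at most
$H^{2^r-1}$. Hence $D\leq H^{(r+1)(2^r-1)}\leq D^{1-2^{-r}}$, which is impossible
for $D>1$. So one of the $r+1$ vectors is nonzero, and we take $\ve b_0$ to be
this vector or its negative.
\end{proof}

\begin{lemma}\label{lem:decomp}
One can compute in polynomial time a list of bases $B$ of $L$, with signs
$\sigma_B=\pm1$, such that for every generic $\vexi$ and every $\ve y\in\R^r$,
\[
\one(\ve y\geq\ve0)=\sum_B\sigma_B\,\chi_B(\ve y).
\]
\end{lemma}

\begin{proof}
Start from the standard frame. If $f=1$, it is already a basis. Otherwise, replace
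each frame of index $D>1$ by the at most $r$ signed frames that
Lemmas~\ref{lem:short} and~\ref{lem:exchange} provide, and repeat. These choices
do not involve $\vexi$. The new frames have index
$|\lambda_j|D\leq D^{1-\delta}$, so a frame produced in round $d$ has index at
most $f^{(1-\delta)^d}$. This is less than $2$ once $d>\delta^{-1}\ln\log_2f$.
The process therefore stops after $d\leq1+\delta^{-1}\ln\log_2f$ rounds, and the
list never holds more than
\[
r^d\leq r\,(\log_2f)^{(\ln r)/\delta}
\]
frames. Their entries lie in $f^{-1}\Z$, and they are at most $r^d$ in absolute
value because $|\lambda_j|\leq1$ at each step. So all frames have polynomial size.
\end{proof}

\subsection{The coefficients as step polynomials}

Insert Lemma~\ref{lem:decomp} into \eqref{eq:Q} and apply
Lemma~\ref{lem:product}. For every generic $\vexi$ we obtain
\begin{equation}\label{eq:short}
Q_t(\vexi)=\sum_B\sigma_B\prod_{j=1}^r\frac{\e^{-\eta_j\theta_j}}{1-\e^{-\eta_j}},
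\end{equation}
where $\eta_j$ and $\theta_j$ depend on $B$. The vector $x\ve a$ in \eqref{eq:WJ}
need not be generic, so we deform $\ve a$ to
\[
\ve a(\epsilon)=(\alpha_1+\epsilon,\ \alpha_2+\epsilon^2,\ \dots,\ \alpha_r+\epsilon^r).
\]
If $\epsilon>0$ is transcendental and $x>0$, then $x\,\ve a(\epsilon)$ is generic.
For each $B$ write $\ve a(\epsilon)=\sum_{j=1}^rc_j\ve b_j$. The $c_j$ are
polynomials in $\Q[\epsilon]$ of degree at most $r$, and they are nonzero by
genericity. Put $c_i=\alpha_i$ for $i>r$, and $\Td(x)=x/(1-\e^{-x})$.

Fix a transcendental $\epsilon>0$ and take $\vexi=x\,\ve a(\epsilon)$ in
\eqref{eq:short}, so that $\eta_j=c_jx$. Both sides are meromorphic in $x$ and
agree for $x>0$, so they agree identically. Taking residues as in \eqref{eq:WJ}
gives
\begin{equation}\label{eq:final}
\res_{x=0}\frac{f\,\e^{tx}\,Q_t(x\,\ve a(\epsilon))}{\prod_{i>r}(1-\e^{-\alpha_ix})}
=\sum_B\frac{f\,\sigma_B}{c_1\cdots c_{N+1}}\,
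[x^N]\Bigl(\e^{tx}\prod_{j=1}^r\e^{-c_j\theta_jx}\prod_{i=1}^{N+1}\Td(c_ix)\Bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:WJ}]
By the definition of $Q_t$, there is a closed disc around $x=0$ in which, for all
small complex $\epsilon$, the function on the left of \eqref{eq:final} has no pole
other than $x=0$. Its residue is an integral over the boundary of this disc. The
left side is therefore holomorphic near $\epsilon=0$, where it takes the value
$W_J(t)$. The right side is rational in $\epsilon$, so by the identity theorem the
two sides have the same Laurent expansion at $\epsilon=0$. Hence \emph{$W_J(t)$ is
the sum of the constant terms in $\epsilon$ of the summands in \eqref{eq:final}.}

To compute the constant term for one $B$, treat
$x,\epsilon,t,\theta_1,\dots,\theta_r$ as indeterminates. Write
$c_1\cdots c_{N+1}=\epsilon^\nu h(\epsilon)$ with $h(0)\neq0$; here $\nu\leq r^2$.
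Up to the factor $f\sigma_B$, we need the coefficient of $\epsilon^\nu x^N$ in a
product of $N+r+3$ power series: $1/h$, the $r+1$ exponentials and the $N+1$
factors $\Td(c_ix)$. Truncate each of them after $\epsilon^\nu$ and $x^N$. Each
becomes an integer polynomial of degree $O(N)$ divided by an integer. Both can be
computed in polynomial time, since this is true of the factorials and Bernoulli
numbers of index at most $N$. Now multiply these polynomials one after another.
There are only $r+3$ variables, so every partial product has polynomially many
monomials. Bit lengths also stay polynomial, because the denominators multiply and
the sum of the absolute values of the coefficients is submultiplicative.

The result is a polynomial in $t,\theta_1,\dots,\theta_r$ with rational
coefficients. Its total degree is at most $N$, since in \eqref{eq:final} each of
these variables is accompanied by a factor $x$. Substitute
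$\theta_j=\{\ip{\ve b_j}{\ve s}\,t\}$, where $\ip{\ve b_j}{\ve s}\in f^{-1}\Z$.
The coefficient of $t^m$ becomes a step polynomial of period $f$ and degree at
most $N-m$. Summing over the polynomially many $B$ gives $\phi_m$. This proves the
proposition, and with it Theorems~\ref{th:high} and~\ref{th:main}.
\end{proof}

\section{Summary of the algorithm and an example}

For $\gcd(\al)=1$ and $k\leq N$, the proof amounts to the following procedure. It
uses only rational arithmetic, with $\epsilon$ as an indeterminate.

\begin{enumerate}[\bf 1.]
\item For each set $J$ of at most $k$ indices, compute $f=f_J$ and $\ve s$.
\item Starting from the standard frame, exchange vectors by
Lemmas~\ref{lem:short} and~\ref{lem:exchange} until every frame has index $1$.
\item Obtain $W_J(t)$ as the constant term in $\epsilon$ of the right side of
\eqref{eq:final}.
\item Form the sum \eqref{eq:IE} and keep the coefficients of
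$t^N,\dots,t^{N-k}$.
\end{enumerate}

\begin{example}
Let $\al=[2,5,3]$ and $J=\{1,2\}$. Then $f=3$ and $\ve a=(2,5)$, and we may take
$\ve s=(-1,0)$. In Lemma~\ref{lem:short} we have $H=q=1$. Subtracting the nearest
integer vector from $\ve a/3$ and changing the sign gives
$\ve b_0=(\tfrac13,\tfrac13)$. The frames $(\ve b_0,\ve e_2)$ and
$(\ve e_1,\ve b_0)$ both have index $1$ and sign $+1$, and
\[
\ve a=6\,\ve b_0+3\,\ve e_2=-3\,\ve e_1+15\,\ve b_0.
\]
No coordinate vanishes, so we can simply set $\epsilon=0$ in \eqref{eq:final}.
With $\theta=\{-\tfrac t3\}$ we find
\begin{align*}
W_J(t)&=\tfrac1{18}\Bigl(\tfrac12(t-6\theta)^2+6(t-6\theta)+\tfrac{63}4\Bigr)
-\tfrac1{45}\Bigl(\tfrac12(t-15\theta)^2+\tfrac{15}2(t-15\theta)+18\Bigr)\\
&=\tfrac1{60}\,t^2+\tfrac16\,t
+\Bigl(\tfrac{19}{40}+\tfrac12\,\theta-\tfrac32\,\theta^2\Bigr).
\end{align*}
This agrees with a direct evaluation of \eqref{eq:waves}. The pole $\zeta=1$
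contributes $\tfrac1{60}t^2+\tfrac16t+\tfrac{131}{360}$. The two primitive cube
roots of unity together contribute $-\tfrac29$ if $t\equiv1\pmod3$, and $\tfrac19$
otherwise.
\end{example}

\begin{remark}
The elementary choice of $\ve b_0$ has a cost in the degree of the polynomial time
bound. Lemma~\ref{lem:decomp} bounds the number of bases by a power of $\log f$
with exponent $O(k\,2^k\log k)$, whereas Barvinok's exponent is $O(k\log k)$. The
loss is confined to Lemma~\ref{lem:short}. If one instead chooses a nonzero
$\ve b_0\in L$ that minimizes $\max_j|\lambda_j|$, then Minkowski's theorem allows
$\delta=1/r$. The rest of the proof is unchanged and gives Barvinok's exponent. We
make no claim of a practical gain over the implementations in
\cite{BBDDKV,XZ23}.
\end{remark}

\end{document}
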